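# A short proof that clamped likelihood-ratio tests are optimal under differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canonne, Kamath, McMillan, Smith and Ullman determined, up to constant factors, how many samples are needed to distinguish two distributions under $\varepsilon$-differential privacy. They also showed that two clamped likelihood-ratio tests are optimal. We prove their theorem in about a page, with explicit constants and for every $\varepsilon>0$. The key observation is that, against private tests, the clamped likelihood ratio gives a one-sided change of measure. The classical Hellinger argument then applies directly, with no couplings, relative entropy or variance estimates.

## 1. The theorem

### Tests

Let $P\ne Q$ be probability measures on a measurable space $\mathcal X$. Let $p,q$ be densities with respect to a common measure, chosen so that $p+q>0$ everywhere. We write $\mathbb E_P,\mathbb E_Q$ for expectations over i.i.d. samples.

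A test $K$ on $n$ samples is described by $g(x)=\Pr[K(x)\text{ says }P]$. Its errors and its advantage are
$$a=\mathbb E_P[1-g],\qquad b=\mathbb E_Q[g],\qquad \mathrm{adv}_n(K)=1-a-b .$$
Call a measurable $g:\mathcal X^n\to[0,1]$ *stable* if $g(x)\le e^\varepsilon g(x')$ whenever $x,x'$ differ in at most one coordinate. The test is $\varepsilon$-differentially private ($\varepsilon$-DP) exactly when $g$ and $1-g$ are both stable, for every $n$.

Let $\mathrm{SC}(K)$ be the least $n_0$ such that $\mathrm{adv}_n(K)\ge 2/3$ for all $n\ge n_0$. Let $\mathrm{SC}_\varepsilon$ be its minimum over $\varepsilon$-DP tests.

### The construction of Canonne et al. [1]

Exchanging $P$ and $Q$ if necessary, assume
$$\tau:=\int(p-e^\varepsilon q)_+\ \ge\ \int(q-e^\varepsilon p)_+ .$$
Let $\varepsilon'$ be the largest $y\in[0,\varepsilon]$ with $\int(q-e^{y}p)_+=\tau$. It exists because this integral is continuous in $y$, equals $\int(p-q)_+\ge\tau$ at $y=0$, and is at most $\tau$ at $y=\varepsilon$.

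The functions $\tilde p=\min(p,e^\varepsilon q)$ and $\tilde q=\min(q,e^{\varepsilon'}p)$ both have integral $1-\tau$. Put
$$h:=\frac12\int\big(\sqrt{\tilde p}-\sqrt{\tilde q}\big)^2=1-\tau-\int\sqrt{\tilde p\tilde q}.$$
In the notation of [1], $h=(1-\tau)H^2(P',Q')$. Here $P',Q'$ are the normalizations of $\tilde p,\tilde q$, and $H^2$ is the squared Hellinger distance. If $\tau=1$, then $h=0$.

Let $\ell$ be $\log(p/q)$ clamped to $[-\varepsilon',\varepsilon]$, and let $S(x)=\sum_{i=1}^n\ell(x_i)$. The *soft* and *noisy clamped tests with threshold $\kappa$* say $P$ with probability $F(S-\kappa)$, where respectively
$$F(t)=\frac{e^{t/2}}{1+e^{t/2}}
\qquad\text{and}\qquad
F(t)=\Pr[t+\mathrm{Lap}(2)>0]=\begin{cases}\frac12e^{t/2},&t\le0,\\[2pt] 1-\frac12e^{-t/2},&t\ge0.\end{cases}$$
Let $A_1$ be the one-sample advantage of the soft test with threshold $0$.

**Theorem 1** (the main theorem of [1], with explicit constants). *Let $\varepsilon>0$ and*
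$$\delta=(1-e^{-\varepsilon/2})\,\tau+h .$$
*Let $T$ be either clamped test with threshold $\kappa=4$. Then $T$ is $\varepsilon$-DP, and*
$$\frac{2}{9\delta}\le \mathrm{SC}_\varepsilon\le \mathrm{SC}(T)\le\frac5\delta,
\qquad\qquad \frac\delta4\le A_1\le\delta .$$
*Since $\frac13\min(\varepsilon,1)\le1-e^{-\varepsilon/2}\le\min(\varepsilon,1)$, it follows that, with universal constants,*
$$\mathrm{SC}_\varepsilon=\Theta\big(\mathrm{SC}(T)\big)=\Theta\!\left(\frac1{\min(\varepsilon,1)\,\tau+(1-\tau)H^2(P',Q')}\right)=\Theta\!\left(\frac1{A_1}\right).$$

Two details differ from the statement printed in [1]. In both cases the printed version is literally false, as Section 4 shows.

* The printed formula has $\varepsilon\tau$ where we have $\min(\varepsilon,1)\tau$. The proof in [1] uses $\varepsilon\le1$, where the two agree.
* The tests in [1] are displayed with threshold $0$, but the proof there thresholds midway between the two means of $S$. We show that one absolute constant works for all $P,Q,\varepsilon,n$. Section 4 also covers the zero and midpoint thresholds.

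## 2. Previous work and what is new

The theorem is due to [1], whose lower bound strengthens a coupling method of Acharya, Sun and Zhang [2]. Clamped likelihood ratios go back to Huber [3]. The closest later results are these.

* Suresh [4] gave a simple private test that is optimal for $\varepsilon\ge1$, but not in general.
* Asi, Duchi, Haque, Li and Ruan [5] gave an equivalent characterization for $\varepsilon\le1$ in terms of a new divergence, and applied it to estimation.
* Jacobsen, Gonzalez, Brown, Fawaz and Ramdas [6] determined the largest asymptotic relative entropy per sample between the outputs of a private mechanism. Their converse offers another route to the lower bound for bounded $\varepsilon$. It uses a coupling, group privacy, and the chain rule and convexity of relative entropy.

To our knowledge, the proof in [1] has remained the simplest proof of the whole theorem.

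**The new ingredient** is Lemma 2 below: every stable $g$ satisfies
$$\mathbb E_P[e^{-S}g]\le\mathbb E_Q[g].$$
For the unclamped log-likelihood ratio this holds for all $g\ge0$, and it is the starting point of the non-private theory. The lemma says that it survives clamping when $g$ comes from a private test. As a result, the single number $\mathbb E_P[e^{-\ell/2}]=1-\delta$ controls both the upper and the lower bound.

| Part | Proof in [1] | Proof here |
|---|---|---|
| Lower bound | Group privacy, a Wasserstein bound for a truncated Hamming metric, a two-stage coupling, and Hellinger bounds on a subsample of random size | Lemma 2 and Cauchy–Schwarz |
| Noisy test | A mean gap via relative entropy, variance bounds, Chebyshev's inequality, and a separate case for disjoint supports | The bound $F(t)\le e^{t/2}$ |
| Soft test | A lemma comparing it with the noisy test | The same bound |
| One-sample advantage | Direct computation | The same computation, condensed |

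The remaining ingredients are standard. Bounding errors on both sides by the Hellinger affinity is classical [7]. Bounding a private function by its infimum and supremum on the two parts of a signed measure appears in Duchi, Jordan and Wainwright [8]. Comparing a statistic of null mean at most one with a fixed threshold is the usual e-value argument, as in [6].

## 3. Proof of Theorem 1

Let $u=p-\tilde p$ and $v=q-\tilde q$ be the removed parts, so that $u,v\ge0$ and $\int u=\int v=\tau$. According as $p/q$ lies above, below or inside $[e^{-\varepsilon'},e^\varepsilon]$, the pair $(\tilde p,\tilde q)$ equals $(e^\varepsilon q,q)$, $(p,e^{\varepsilon'}p)$ or $(p,q)$. Hence
$$\tilde p=e^{\ell}\tilde q,\qquad \ell=\varepsilon\ \text{ where }u>0,\qquad \ell=-\varepsilon'\ \text{ where }v>0. \tag{1}$$
In particular $e^{-\ell/2}\tilde p=e^{\ell/2}\tilde q=\sqrt{\tilde p\tilde q}$, which has integral $1-\tau-h$. Adding the contributions of $u$ and $v$ gives
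$$\begin{aligned}
\mathbb E_P[e^{-\ell/2}]&=1-\tau-h+\tau e^{-\varepsilon/2}=1-\delta,\\
\mathbb E_Q[e^{\ell/2}]&=1-\tau-h+\tau e^{-\varepsilon'/2}\le1 .
\end{aligned}\tag{2}$$
The first line shows that $\delta<1$. Also $\delta>0$, because $\tau=0$ implies $h=H^2(P,Q)>0$.

### Lower bound

**Lemma 2 (private change of measure).** *If $g:\mathcal X^n\to[0,1]$ is stable, then $\mathbb E_P[e^{-S}g]\le\mathbb E_Q[g]$.*

*Proof.* By (1), $q-e^{-\ell}p=v-e^{-\varepsilon}u$. So for $n=1$,
$$\int g\,(q-e^{-\ell}p)=\int gv-e^{-\varepsilon}\!\int gu\ \ge\ \tau\big(\inf g-e^{-\varepsilon}\sup g\big)\ \ge\ 0 .$$
For general $n$, start from $\int g(x)\prod_i q(x_i)$ and replace the factors $q(x_i)$ by $e^{-\ell(x_i)}p(x_i)$ one at a time. With the other coordinates fixed, $g$ is a stable function of $x_i$. By the case $n=1$ and Fubini's theorem, no replacement increases the integral. ∎

By Cauchy–Schwarz and the lemma, every stable $g$ satisfies
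$$\mathbb E_P[e^{-S/2}g]\le\sqrt{\mathbb E_P[g]\;\mathbb E_P[e^{-S}g]}\le\sqrt{\mathbb E_P[g]\;\mathbb E_Q[g]} .$$
Given an $\varepsilon$-DP test, apply this to $g$ and to $1-g$, and add. By (2), independence, and Cauchy–Schwarz once more,
$$(1-\delta)^n=\mathbb E_P[e^{-S/2}]\le\sqrt{b(1-a)}+\sqrt{a(1-b)}\le\sqrt{(a+b)(2-a-b)} . \tag{3}$$
The right side equals $\sqrt{1-\mathrm{adv}_n^2}$. Therefore
$$\mathrm{adv}_n^2\le1-(1-\delta)^{2n}\le2n\delta, \tag{4}$$
and advantage $2/3$ requires $n\ge2/(9\delta)$.

### Upper bound

Both choices of $F$ satisfy
$$1-F(t)=F(-t),\qquad 0\le F'(t)\le \tfrac12F(t),\qquad F(t)\le e^{t/2}.$$
Changing one sample moves $S$ by at most $\varepsilon+\varepsilon'\le2\varepsilon$, and $\log F$ is $\frac12$-Lipschitz. Thus $F(S-\kappa)$ and $F(\kappa-S)$ are stable, so both tests are $\varepsilon$-DP for every $\kappa$. By (2) and independence,
$$a=\mathbb E_P[F(\kappa-S)]\le e^{\kappa/2}(1-\delta)^n,\qquad b=\mathbb E_Q[F(S-\kappa)]\le e^{-\kappa/2}. \tag{5}$$
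For $\kappa=4$ and every $n\ge4/\delta$, this gives $a+b\le2e^{-2}<1/3$. Hence $\mathrm{SC}(T)\le\lceil4/\delta\rceil\le5/\delta$.

### One-sample advantage

For the soft test, (1) gives
$$(\tilde p-\tilde q)F(\ell)=\tilde q\,(e^{\ell}-e^{\ell/2})=\tilde p-\sqrt{\tilde p\tilde q},$$
which has integral $h$. Therefore
$$A_1=\int(p-q)F(\ell)=h+\tau\big(F(\varepsilon)-F(-\varepsilon')\big).$$
Put $w=e^{-\varepsilon/2}\in(0,1)$. Since $0\le\varepsilon'\le\varepsilon$, the coefficient of $\tau$ lies between
$$F(\varepsilon)-F(0)=\frac{1-w}{2(1+w)}\ge\frac{1-w}4
\qquad\text{and}\qquad
F(\varepsilon)-F(-\varepsilon)=\frac{1-w}{1+w}\le1-w .$$
So $\delta/4\le A_1\le\delta$. This completes the proof of Theorem 1. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1. We reconcile the theorem with the wording of [1] and record one further consequence.

### Both changes to the printed statement are necessary

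Let $P=\mathrm{Ber}(\alpha)$ with $0<\alpha<1$, and let $Q=\mathrm{Ber}(0)$. For every $\varepsilon>0$ we have $\tau=\alpha$, $\varepsilon'=0$, $h=0$ and $\ell(0)=0$.

The sample is all zeros with probability $1$ under $Q$, and with probability at least $1-n\alpha$ under $P$. So every test, private or not, needs $n\ge2/(3\alpha)$. The printed formula gives $\Theta(1/(\varepsilon\alpha))$, which fails as $\varepsilon\to\infty$.

Under $Q$ we always have $S=0$, so both clamped tests with threshold $0$ have $b=1/2$. Their advantage never reaches $2/3$, for any $n$.

### Threshold zero is optimal for every target advantage below 1/2

For both tests, $z\mapsto F(2\log z)$ is increasing and concave on $(0,\infty)$. Indeed, its derivative is $(1+z)^{-2}$ for the soft test and $\frac12\min(1,z^{-2})$ for the noisy test.

Take $\kappa=0$. Since $\mathbb E_Q[e^{S/2}]\le1$, Jensen's inequality gives $b\le F(0)=1/2$. Together with the bound on $a$ in (5), this yields
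$$\mathrm{adv}_n\ge\tfrac12-(1-\delta)^n .$$
In view of (4), the $\Theta$-statement of Theorem 1 therefore holds with $\kappa=0$ when $2/3$ is replaced by any fixed $\gamma\in(0,1/2)$, with constants depending only on $\gamma$. This range is best possible, since in the example above $b=1/2$ and $a>0$ for all $n$.

### The midpoint threshold

Let $\varepsilon\le1$ and $\kappa=\frac n2(\mathbb E_P\ell+\mathbb E_Q\ell)$, as in the proof in [1]. Put $\Delta=\mathbb E_P\ell-\mathbb E_Q\ell$. For $|t|\le1$ we have $e^{t/2}\ge1+t/2+t^2/12$. Inserting this in both lines of (2) and adding gives
$$\delta+\tfrac1{12}\big(\mathbb E_P\ell^2+\mathbb E_Q\ell^2\big)\le\Delta/2 .$$
Each test says $P$ when $S+N>\kappa$, where $N$ is independent symmetric noise with distribution function $F$. Its variance is $4\pi^2/3$ or $8$, in either case less than $14$. Chebyshev's inequality gives
$$a+b\le\frac{6n\Delta+28}{(n\Delta/2)^2}.$$
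This is below $1/3$ when $n\Delta\ge80$, and hence when $n\ge40/\delta$. So both tests are optimal with this threshold as well.

### The threshold in $A_1$ is immaterial

The one-sample advantage of the soft test with threshold $\kappa$ is
$$\int(p-q)\big(F(\ell-\kappa)-F(-\kappa)\big).$$
The integrand is nonnegative, because $(p-q)\ell\ge0$. Also $\log F'$ is $\frac12$-Lipschitz, so the integrand is within a factor $e^{|\kappa|/2}$ of its value at $\kappa=0$. Thus the soft test with $\kappa=4$ also has one-sample advantage $\Theta(\delta)$.

### Small error probabilities

Let $I=-\log(1-\delta)$. For $0<\beta\le1/8$, let $n_\beta$ be the least sample size at which some $\varepsilon$-DP test has $a,b\le\beta$. For such a test, (3) gives $e^{-nI}\le2\sqrt\beta$. In the other direction, take $\kappa=2\log(1/\beta)$ in (5). We obtain
$$\frac{\log(1/(4\beta))}{2I}\ \le\ n_\beta\ \le\ \left\lceil\frac{2\log(1/\beta)}{I}\right\rceil .$$
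The same proof therefore shows that both clamped tests are optimal up to universal constants at every such error level, for every $\varepsilon>0$.

## References

[1] C. L. Canonne, G. Kamath, A. McMillan, A. Smith and J. Ullman. The structure of optimal private tests for simple hypotheses. *STOC*, 2019. arXiv:1811.11148.

[2] J. Acharya, Z. Sun and H. Zhang. Differentially private testing of identity and closeness of discrete distributions. *NeurIPS*, 2018.

[3] P. J. Huber. A robust version of the probability ratio test. *Annals of Mathematical Statistics* 36:1753–1758, 1965.

[4] A. T. Suresh. Robust hypothesis testing and distribution estimation in Hellinger distance. arXiv:2011.01848, 2020.

[5] H. Asi, J. C. Duchi, S. Haque, Z. Li and F. Ruan. Universally instance-optimal mechanisms for private statistical estimation. *COLT*, PMLR 247:221–259, 2024.

[6] B. Jacobsen, T. Gonzalez, G. Brown, K. Fawaz and A. Ramdas. Optimal rates for differentially private hypothesis testing with e-values. arXiv:2605.28952, 2026.

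[7] L. Le Cam. *Asymptotic Methods in Statistical Decision Theory*. Springer, 1986.

[8] J. C. Duchi, M. I. Jordan and M. J. Wainwright. Local privacy and statistical minimax rates. *FOCS*, 2013.
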